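\documentclass{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
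\newcommand{\ES}{\mathrm{ES}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A short proof of the Waldspurger formula in higher cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molina's Waldspurger formula in higher cohomology expresses central Rankin--Selberg L-values through cap products of Eichler--Shimura classes with fundamental classes of tori. Most of the work in its proof goes into evaluating archimedean integrals of matrix coefficients.

We replace that evaluation by a first order recurrence, which comes from one commutation relation in the Lie algebra and is the same at real and complex places. This gives the formula in its original generality. It also corrects the archimedean constant by a sign and a power of $2\pi$.
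\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ of degree $d$, a quaternion algebra $B/F$, and a quadratic field extension $E\subset B$ of $F$, with relative discriminant $D$ and quadratic character $\eta_T$. Denote by $T\subset G$ the algebraic groups $E^\times/F^\times\subset B^\times/F^\times$. Let $\pi$ be an irreducible automorphic representation of $G(\A)$ whose Jacquet--Langlands lift $\Pi$ is cuspidal, of conductor $N$ and of weight $k=(k_\tau)_{\tau:F\hookrightarrow\C}$, with all $k_\tau\geq2$ even. For a character $\chi$ of $T(\A)/T(F)$, Waldspurger \cite{Wal} related the central value $L(1/2,\Pi,\chi)$ to the periods
\[
\ell(f,\chi)=\int_{T(\A)/T(F)}f(t)\chi(t)\,d^\times t,\qquad f\in\pi .
\]

Molina \cite{Mol} found a counterpart of this relation in the cohomology of arithmetic groups, where Stark--Heegner points and anticyclotomic $p$-adic L-functions are constructed. It holds under the following hypothesis, which we keep throughout.

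\begin{assumption}
The algebra $B$ and the extension $E$ split at the same set $\Sigma_B$ of archimedean places. This set consists of $r_\R$ real and $r_\C$ complex places, and we put $r=r_\R+r_\C$.
\end{assumption}

For each character $\lambda$ of the group of components of $G(F_\infty)$, a Harder--Eichler--Shimura morphism $\ES_\lambda$ sends the finite part $\pi^\infty$ of $\pi$ to the cohomology of $G(F)$ in degree $r$. The torus carries a fundamental class $\eta$ in homology of the same degree. Twisting a class $\phi$ by $\chi$ and capping with $\eta$ produces a number $\cP(\phi,\chi)$. The definitions are recalled in \S\ref{s:fund} and \S\ref{s:ES}.

Let $c$ be the conductor of $\chi$. We need three sets of finite places:
\begin{gather*}
S_1=\{v\mid N:\ E_v\text{ is a field},\ \ord_vc<\ord_vN\},\qquad S_D=\{v\mid(N,D):\ \ord_vc<\ord_vN\},\\
S=\{v\mid(N,Dc):\ \text{if }v\parallel N\text{ then }v\mid c\}.
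\end{gather*}
Let $c_1$ be the part of $c$ prime to $S_1$. The integer $h$ below is the order of a group of torsion units (\S\ref{s:fund}). The level $U$, the test vectors $\Phi_{01},\Phi_{02}\in\pi^\infty$, the normalized newform $\Psi$ of $\Pi$, the pairings $\langle\;,\;\rangle$ and the local factors $\beta_v$ are those of \cite{Mol}, and are defined in \S\ref{s:classical}. Our purpose is to give a short proof of the main theorem of \cite{Mol}, in its general form \cite[theorem 3.12]{Mol}.

\begin{theorem}\label{main}
Suppose that $\chi(t)=\chi_0(t)t^m$ on $T(F_\infty)$, where $\chi_0$ is locally constant and $m=(m_\tau)$ is a tuple of integers with $|m_\tau|\leq(k_\tau-2)/2$. Then $\cP(\ES_\lambda\Phi,\chi)=0$ for all $\Phi\in\pi^\infty$, unless $\chi_0=\lambda$ and
\begin{equation}\label{root}
\epsilon(1/2,\pi_v,\chi_v)=\eta_{T,v}(-1)\epsilon(B_v)\qquad\text{for all }v\nmid\infty .
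\end{equation}
Suppose that both conditions hold. Let $\Phi_1,\Phi_2\in\pi^\infty$ be pure tensors that agree with $\Phi_{01},\Phi_{02}$ outside a finite set of places $\mathfrak S$, and put $\phi_i=\ES_\lambda\Phi_i$. Then
\begin{multline*}
\cP(\phi_1,\chi)\,\cP(\phi_2,\chi^{-1})=\frac{2^{\#S_D}L_{c_1}(1,\eta_T)^2h^2\,C(k,m)}{|c_1^2D|^{1/2}}\,L^S(1/2,\Pi,\chi)\\
\times\frac{\langle\Phi_1,\Phi_2\rangle}{\langle\Psi,\Psi\rangle}\,\frac{\vol(U_0(N))}{\vol(U)}\prod_{v\in\mathfrak S}\frac{\beta_v(\Phi_{1,v},\Phi_{2,v})}{\beta_v(\Phi_{01,v},\Phi_{02,v})},
\end{multline*}
where, with $\lambda(-1):=(-1)^{\#\{\sigma:\lambda_\sigma\neq1\}}$,
\[
C(k,m)=\lambda(-1)\,4^{r_\R}16^{r_\C}\Big(\frac1\pi\Big)^{d-r-r_\C}\prod_{\tau:F\hookrightarrow\C}\frac{\Gamma(\frac{k_\tau}2-m_\tau)\Gamma(\frac{k_\tau}2+m_\tau)}{(-1)^{m_\tau}(2\pi)^{k_\tau}}.
\]
\end{theorem}

The constant is not quite the one printed in \cite{Mol}, which equals
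\begin{equation}\label{discrepancy}
\lambda(-1)\cdot(-1)^{\sum_{\sigma\notin\Sigma_B}(k_\sigma-2)/2}\cdot(2\pi)^{r_\C}\cdot C(k,m).
\end{equation}
Since we use the same definitions, this is a correction. Remark \ref{constants} traces each of the three extra factors to its source and gives a direct check of it.

Like Molina, we reduce $\cP$ to a period $\ell$, and then use Waldspurger's formula and the computations of Cai, Shu and Tian \cite{CST} at finite places. The difference lies at the archimedean places. There the test vectors $e_m$ are defined through a section of a principal series onto its finite dimensional quotient. In \cite[\S4]{Mol} this section is written out, by means of Clebsch--Gordan elements in the complex case, and the action of the torus Lie algebra is computed on every $K$-type. The local integrals are then obtained from series expansions of integrals over $S^1$ and $S^3$.

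We never compute the section. At a split place the local integral is a product of two Mellin transforms $Z_m$ and $Z_{-m}$, a device that goes back to \cite{Wal}. Our main observation is that the relation $[\delta,X]=X$ in the Borel subalgebra gives at once
\[
2\pi i\,Z_m=\big(\tfrac k2+m-1\big)Z_{m-1}
\]
in each coordinate of $m$. This is the functional equation of the Gamma function, and the initial value $Z_0$ is prescribed by the normalization of $\Psi$. The global step is also shortened, to a single map of complexes. It condenses the arguments of \cite[\S2.2, \S3.3]{Mol} and uses the same test functions. No result of \cite{Mol} is used in the proof.

Among related works, Guitart and Molina \cite{GM} reprove an algebraicity consequence of the formula, working with $(\fg,K)$-cohomology in place of group cohomology. Mellin transforms of cohomological vectors have long been evaluated from explicit Whittaker functions: see Hida \cite{Hida} for $\mathrm{GL}_2$, and Jin and Tian \cite{JT} in higher rank. Comparing them at different critical twists is the theme of the archimedean period relations of \cite{JST,JLS}. Thus the value of $Z_m$ is of a familiar kind, and our contribution is the way it is derived and applied. The description of the minimal $K$-type as a Cartan product, used in lemma \ref{minimal}, is classical; see for instance \cite[appendix A]{Sun}.

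\subsection{Notation}
We write $\A$ and $\A^\infty$ for the adeles and finite adeles of $F$. The letter $\sigma$ denotes an archimedean place, and $\tau\mid\sigma$ an embedding $F\hookrightarrow\C$ that induces it. For a tuple $m=(m_\tau)$ we put $m_\sigma=(m_\tau)_{\tau\mid\sigma}$ and $[m]=\sum_\tau m_\tau$. We set
\[
n_\tau=\frac{k_\tau-2}2,\qquad\Gamma_\C(z)=2(2\pi)^{-z}\Gamma(z).
\]
Global L-functions are written $L$ without their archimedean factors and $\Lambda$ with them. In $L^S$ the factors at $S$ are omitted, and $L_{c_1}$ is the product of the factors at $v\mid c_1$. The norm of an ideal is $|\cdot|$. The sign $\epsilon(B_v)$ is $1$ if $B_v$ is split and $-1$ otherwise.

Fix an isomorphism $B\otimes_FE\simeq\mathrm M_2(E)$ sending $e\in E$ to $\diag(e,\bar e)$. Extend each $\tau$ to $E$, choosing conjugate extensions for the two embeddings at a complex place. Then $\tau$ gives a map $G(F_\sigma)\to\PGL_2(\C)$, which sends $t\in T(F_\sigma)$ to a matrix $\diag(t_\tau,1)$. We put $t^m=\prod_\tau t_\tau^{m_\tau}$. For $\sigma\in\Sigma_B$ this identifies $G(F_\sigma)$ with $\PGL_2(F_\sigma)$ and $T(F_\sigma)$ with $F_\sigma^\times$. Since $T(\A)/T(F)$ is compact, the character $\chi$ of theorem \ref{main} is unitary, so that
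\begin{equation}\label{unitary}
[m_\sigma]=0\qquad\text{for all }\sigma\in\Sigma_B .
\end{equation}

\subsection{Haar measures}
Let $\psi$ be the standard character of $\A/F$, with $\psi_\sigma(x)=\exp(2\pi i\sum_{\tau\mid\sigma}\tau(x))$. On $F_v^\times$ we use $d^\times x=\zeta_v(1)|x|_v^{-1}dx$ with $dx$ self-dual. Here $\zeta_v(z)$ is $\pi^{-z/2}\Gamma(z/2)$ at real places and $\Gamma_\C(z)$ at complex places. We do the same for $E$, and give $T(F_v)$ the quotient measure. In particular $\vol(T(F_\sigma))=2$ if $\sigma\notin\Sigma_B$. On $G(F_v)$ we take the quotient of $\zeta_v(1)|\mathrm{nr}(b)|_v^{-2}db$ by $d^\times x$, with $db$ self-dual. The product of these is the Tamagawa measure. The same conventions apply to $\PGL_2$.

\subsection{Finite dimensional representations}\label{s:fin}
Let $V_\tau$ be the space of homogeneous polynomials of degree $2n_\tau$ in $x,y$, on which $g\in\PGL_2(\C)$ acts by $gP(x,y)=\det(g)^{-n_\tau}P((x,y)g)$. Put $V_\sigma=\bigotimes_{\tau\mid\sigma}V_\tau$ and $V=\bigotimes_\sigma V_\sigma$. The vectors
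\[
\mu_m=\bigotimes_\tau x^{n_\tau-m_\tau}y^{n_\tau+m_\tau},\qquad|m_\tau|\leq n_\tau,
\]
form a basis of $V$, and $t\mu_m=t^{-m}\mu_m$ for $t\in T(F_\infty)$. Indices $m$ always lie in this range. The invariant tensor $\bigotimes_\tau(x_1y_2-y_1x_2)^{2n_\tau}\in V\otimes V$ expands as
\[
\Upsilon=\sum_mb_m\,\mu_m\otimes\mu_{-m},\qquad b_m=\prod_\tau(-1)^{n_\tau+m_\tau}\binom{2n_\tau}{n_\tau+m_\tau}.
\]
The invariant pairing dual to $\Upsilon$ is given by
\begin{equation}\label{pairV}
\langle\mu_m,\mu_{-m}\rangle=b_m^{-1},\qquad\langle\mu_m,\mu_{m'}\rangle=0\quad\text{if }m'\neq-m .
\end{equation}
We use the same notation for a single factor $V_\sigma$.

\section{Fundamental classes}\label{s:fund}

Number the places of $\Sigma_B$ as $\sigma_1,\dots,\sigma_r$. For $x\in\R^r$, let $a(x)\in T(F_\infty)$ have component $e^{x_j}$ at $\sigma_j$ and $1$ elsewhere. The identity component of $T(F_\infty)$ is then $T(F_\infty)_+=\R^r\times T_c$, with $T_c$ compact. Put $T(F)_+=T(F)\cap T(F_\infty)_+$.

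Let $U_T\subset T(\A^\infty)$ be the open compact subgroup defined by the order $E\cap\cO_B$, for a fixed maximal order $\cO_B$. By Dirichlet's theorem, the group $T(\cO_F)_+:=T(F)_+\cap U_T$ is the product of a finite group, whose order we call $h$, and a group $\Delta$ that projects isomorphically onto a lattice in $\R^r$. Let $\cF$ be a union of cosets of $U_T$, one from each class of the finite group $T(\A^\infty)/T(F)_+U_T$, and put $\cK=T_c\times\cF$.

By weak approximation $T(F)$ meets every component of $T(F_\infty)$. Hence the translates of $\R^r\times\cK$ by $T(F)/T(\cO_F)_+$ partition $T(\A)$. Writing $d^\times t=dx\,d\kappa$ on $\R^r\times\cK$, we get for continuous $f$ on $T(\A)/T(F)$
\begin{equation}\label{unfold}
\int_{\R^r/\Delta}\int_\cK f(a(x)\kappa)\,d\kappa\,dx=h\int_{T(\A)/T(F)}f(t)\,d^\times t .
\end{equation}

Let $\xi$ be a generator of $H_r(\Delta,\Z)$. The \emph{fundamental class} $\eta\in H_r(T(F),C_c(T(\A)/\R^r,\Z))$ is the image of $\xi$ under the inclusion $\Delta\subset T(F)$ and the map $1\mapsto1_\cK$ on coefficients. It is paired with classes $z\in H^r(T(F),C(T(\A)/\R^r,\C))$ by integration over $T(\A)/\R^r$. In other words,
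\begin{equation}\label{cap}
z\cap\eta=\Big(\int_\cK z|_\Delta\,d\kappa\Big)\cap\xi .
\end{equation}

An exact sequence of modules $0\to A\to A^0\to\dots\to A^r\to0$ over a group has an iterated connecting map $\partial:H^0(A^r)\to H^r(A)$. This map commutes with morphisms of sequences and with restriction to subgroups. For the group $\Delta$ and the de Rham complex $0\to\C\to\Omega^0\to\dots\to\Omega^r\to0$ of $\R^r$, de Rham's theorem on $\R^r/\Delta$ gives
\begin{equation}\label{deRham}
\partial\Omega\cap\xi=\int_{\R^r/\Delta}\Omega,\qquad\Omega\in(\Omega^r)^\Delta .
\end{equation}
Here we orient $\R^r$ by $dx_r\wedge\dots\wedge dx_1$ and choose the sign of $\xi$ accordingly. That sign has no effect on theorem \ref{main}.

\section{Cohomology of arithmetic groups and Waldspurger formulas}

\subsection{The Harder--Eichler--Shimura morphism}\label{s:ES}
For $\sigma\in\Sigma_B$, the $(\fg_\sigma,K_\sigma)$-module $\cD_\sigma$ of $\pi_\sigma$ lies in an exact sequence
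\begin{equation}\label{ext}
0\longrightarrow\cD_\sigma\stackrel{\iota}{\longrightarrow}\cB_\sigma(\lambda_\sigma)\stackrel{\rho}{\longrightarrow}V_\sigma(\lambda_\sigma)\longrightarrow0,
\end{equation}
recalled in \S\ref{s:modules}, and $\rho$ has a unique $K_\sigma$-equivariant section $s$. With $\delta=\diag(1,0)\in\fg_\sigma$, put
\[
e^\lambda_{m_\sigma}=\iota^{-1}\big(\delta\,s(\mu_{m_\sigma})-s(\delta\mu_{m_\sigma})\big)\in\cD_\sigma .
\]
For $\sigma\notin\Sigma_B$ we have $\pi_\sigma\simeq V_\sigma$, and we put $e^\lambda_{m_\sigma}=\mu_{m_\sigma}$. Write $V'=\bigotimes_{\sigma\notin\Sigma_B}V_\sigma$ and
\[
\cD(k)=\bigotimes_{\sigma\in\Sigma_B}\cD_\sigma\otimes V',\qquad e^\lambda_m=\bigotimes_\sigma e^\lambda_{m_\sigma}\in\cD(k),\qquad\pi^\infty=\Hom_{(\fg,K)}(\cD(k),\pi).
\]
The vector $e_m^\lambda$ is denoted $\underline{\delta s}_\lambda(\mu_m)$ in \cite{Mol}. We omit $\lambda$ when it is trivial.

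Let $\cA$ be the space of smooth functions on $G(\A)$ that are finite under $K$ and under the centre of the enveloping algebra, and right invariant under an open subgroup of $G(\A^\infty)$. For a $(\fg,K)$-module $M$, the group $G(F)$ acts on $\cA(M)=\Hom_{(\fg,K)}(M,\cA)$ by left translation. Abbreviate the three terms of \eqref{ext} at $\sigma_j$ to $\cD_j,\cB_j,V_j$. Put $M_{-1}=V(\lambda)$, $M_r=\cD(k)$ and
\[
M_j=\cD_1\otimes\dots\otimes\cD_j\otimes\cB_{j+1}\otimes V_{j+2}\otimes\dots\otimes V_r\otimes V',\qquad0\leq j<r .
\]
We map $M_{j+1}$ to $M_j$ by $\iota$ at $\sigma_{j+1}$ and $\rho$ at $\sigma_{j+2}$, omitting either map if its index is out of range.

The morphism $\ES_\lambda$ is defined as the composite of $r$ connecting maps, obtained by applying $\cA(\cdot)$ to \eqref{ext} one place at a time (see \cite{MolES} and \cite[\S3.1]{Mol}). Splicing these $r$ short exact sequences gives
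\begin{equation}\label{resolution}
0\longrightarrow\cA(M_{-1})\longrightarrow\cA(M_0)\longrightarrow\dots\longrightarrow\cA(M_r)\longrightarrow0 .
\end{equation}
Thus $\ES_\lambda\Phi=\partial\Phi\in H^r(G(F),\cA(V(\lambda)))$ for $\Phi\in\pi^\infty\subset\cA(M_r)^{G(F)}$.

Evaluation at $g_\infty=1$ identifies $\cA(V(\lambda))$ with the usual coefficient module of $V(\lambda)^\vee$-valued functions on $G(\A^\infty)$. The twist by $\chi$ is the $T(F)$-equivariant map
\[
\varphi_\chi:\cA(V(\lambda))\longrightarrow C(T(\A)/\R^r,\C),\qquad\varphi_\chi(\phi)(t)=\chi(t)\,\phi(\mu_m)(t).
\]
For $t=(t_\infty,t_f)$ the right side equals $(\chi_0\lambda)(t_\infty)\chi(t_f)\,\phi(\mu_m)(1,t_f)$, which is the expression used in \cite[\S3.3]{Mol}. Finally, for a cohomology class $\phi$ one defines
\[
\cP(\phi,\chi)=\varphi_\chi(\phi|_{T(F)})\cap\eta .
\]

\subsection{Classical Waldspurger formulas}\label{s:classical}
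We first state the published results that we use. Let $\langle f_1,f_2\rangle=\int_{G(F)\backslash G(\A)}f_1f_2$ be the bilinear Petersson pairing, and similarly for $\PGL_2$.

\emph{Waldspurger's formula} (\cite{Wal}, \cite[theorem 1.4]{YZZ}, in the normalization of \cite[\S2]{CST}). For pure tensors $f_1,f_2\in\pi$,
\begin{gather}\label{W}
\ell(f_1,\chi)\,\ell(f_2,\chi^{-1})=\frac{\Lambda_F(2)\Lambda(1/2,\Pi,\chi)}{2\Lambda(1,\Pi,\ad)}\,\langle f_1,f_2\rangle\prod_v\beta_v(f_{1,v},f_{2,v}),\\
\beta_v(u,u')=\frac{L(1,\eta_{T,v})L(1,\Pi_v,\ad)}{\zeta_v(2)L(1/2,\Pi_v,\chi_v)}\int_{T(F_v)}\chi_v(t)\frac{\langle tu,u'\rangle_v}{\langle u,u'\rangle_v}\,d^\times t.\notag
\end{gather}
Here, and in theorem \ref{main}, the denominators $\langle u,u'\rangle_v$ are understood to be cancelled against the global pairing, so they are allowed to vanish.

\emph{The Petersson formula} \cite[proposition 2.1]{CST}. Let $f,f'\in\Pi$ have $\psi$-Whittaker functions $\prod W_v$ and $\prod W'_v$, and abbreviate $W_v(\diag(y,1))$ to $W_v(y)$. Then
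\begin{equation}\label{P}
\langle f,f'\rangle=\frac{2\Lambda(1,\Pi,\ad)}{\Lambda_F(2)}\prod_v\frac{\zeta_v(2)}{\zeta_v(1)L(1,\Pi_v,\ad)}\int_{F_v^\times}W_v(y)W'_v(-y)\,d^\times y .
\end{equation}

\emph{The normalized newform} (\cite[\S1.3]{CST}; see \cite{Popa} at infinity). At a finite place, the new line of $\Pi_v$ is the line fixed by the local component of the usual group $U_0(N)$. At an infinite place, it is the line in the minimal $K_\sigma$-type fixed by all $\diag(t,1)$ with $|t|=1$. Each new line has a generator $W^0_v$ with
\begin{equation}\label{new}
\int_{F_v^\times}W_v^0(y)\,d^\times y=L(1/2,\Pi_v).
\end{equation}
The normalized newform $\mathfrak f\in\Pi$ has Whittaker function $\prod W_v^0$. We write $\alpha_v$ for the factor at $v$ of the product in \eqref{P} when $f=f'=\mathfrak f$.

\emph{Finite places.} By Tunnell \cite{Tun} and Saito \cite{Sai}, $\Hom_{T(F_v)}(\pi_v\otimes\chi_v,\C)\neq0$ if and only if \eqref{root} holds at $v$. (The customary factor $\chi_v(-1)$ equals $1$, since $\chi_v$ is trivial on the centre.) Assume \eqref{root}. Let $\cO_N\subset B$ be an admissible order in the sense of \cite{CST}. This means that it has discriminant $N$, that $\cO_N\cap E$ has conductor $c_1$, and that at each $v\mid(N,c_1)$ it is the intersection of two maximal orders which meet $E_v$ in the orders of conductor exponents $\ord_vc$ and $\max(0,\ord_v(c/N))$. Let $U$ be the image of $\hat\cO_N^\times$ in $G(\A^\infty)$.

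The vectors of $\pi^\infty$ that are fixed by $\cO_{N,v}^\times$ for $v\notin S_1$, and on which $T(F_v)$ acts by $\chi_v^{-1}$ for $v\in S_1$, form a line \cite[proposition 3.7]{CST}. Let $\Phi_{01}$ be a generator, and define $\Phi_{02}$ likewise with $\chi^{-1}$ in place of $\chi$. By \cite[lemma 3.13]{CST},
\begin{equation}\label{finite}
\prod_{v\nmid\infty}\alpha_v\,\beta_v(\Phi_{01,v},\Phi_{02,v})=\frac{\vol(U_0(N))}{\vol(U)}\cdot\frac{2^{\#S_D}L_{c_1}(1,\eta_T)^2}{|c_1^2D|^{1/2}}\prod_{v\in S}L(1/2,\Pi_v,\chi_v)^{-1}\neq0 .
\end{equation}

Two objects in theorem \ref{main} remain to be defined. The pairing on $\pi^\infty$ is obtained by evaluating on $\Upsilon$:
\[
\langle\Phi_1,\Phi_2\rangle=\sum_mb_m\,\langle\Phi_1(e_m),\Phi_2(e_{-m})\rangle .
\]
The vectors $e_m$ and this pairing also make sense for $\PGL_2$ and its diagonal torus, for which all archimedean places are split. By lemma \ref{minimal} there is then a unique $\Psi\in\Pi^\infty$ with $\Psi(e_0)=\mathfrak f$.

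\begin{proposition}\label{periods}
Let $\chi$ be as in theorem \ref{main}. If $\chi_0\neq\lambda$, then $\ell(\Phi(e^\lambda_m),\chi)=0$ for all $\Phi\in\pi^\infty$. If $\chi_0=\lambda$ and \eqref{root} holds, then $\langle\Psi,\Psi\rangle\neq0$ and, for pure tensors $\Phi_1,\Phi_2\in\pi^\infty$,
\[
\ell(\Phi_1(e^\lambda_m),\chi)\,\ell(\Phi_2(e^\lambda_{-m}),\chi^{-1})=C(k,m)\,L(1/2,\Pi,\chi)\,\frac{\langle\Phi_1,\Phi_2\rangle}{\langle\Psi,\Psi\rangle}\prod_{v\nmid\infty}\alpha_v\,\beta_v(\Phi_{1,v},\Phi_{2,v}).
\]
\end{proposition}

\begin{proof}
If $\chi_0\neq\lambda$, the two characters differ on $w=\diag(-1,1)\in K_\sigma$ for some real $\sigma\in\Sigma_B$, where $m_\sigma=0$ by \eqref{unitary}. Since $w$ commutes with $\delta$, $s$ and $\iota$, we have $we_m^\lambda=\lambda(w)e_m^\lambda$. The substitution $t\mapsto tw$ therefore multiplies the period by $\chi_0(w)\lambda(w)=-1$, and the period vanishes.

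For the second claim we use the results of \S\ref{s:local}. At every $\sigma\mid\infty$, give the module $\cD_\sigma$ of $\Pi_\sigma$ the pairing \eqref{pairD}, and let $\gamma_\sigma\neq0$ be the number of lemma \ref{gamma}. Give $V'$ the pairing \eqref{pairV}. Invariant pairings on $\cD(k)$ are proportional, so there is a scalar $A$ with $\langle\Phi_1(u),\Phi_2(u')\rangle=A\langle u,u'\rangle$ for all $u,u'$. Hence
\[
\langle\Phi_1,\Phi_2\rangle=A\prod_{\sigma\in\Sigma_B}\gamma_\sigma\prod_{\sigma\notin\Sigma_B}(k_\sigma-1).
\]
Put $R=2L(1,\Pi,\ad)/\zeta_F(2)$ and $I_\sigma=\int_{T(F_\sigma)}\chi_\sigma(t)\langle te^\lambda_{m_\sigma},e^\lambda_{-m_\sigma}\rangle\,d^\times t$. After cancelling archimedean L-factors, \eqref{W} and \eqref{P} give
\begin{align*}
\ell(\Phi_1(e^\lambda_m),\chi)\,\ell(\Phi_2(e^\lambda_{-m}),\chi^{-1})&=\frac AR\,L(1/2,\Pi,\chi)\prod_{v\nmid\infty}\beta_v(\Phi_{1,v},\Phi_{2,v})\prod_\sigma L(1,\eta_{T,\sigma})I_\sigma,\\
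\langle\Psi,\Psi\rangle&=R\prod_{v\nmid\infty}\alpha_v\prod_\sigma\frac{\gamma_\sigma}{\zeta_\sigma(1)}\neq0 .
\end{align*}
The ratio $L(1,\eta_{T,\sigma})/\zeta_\sigma(1)$ is $1$ for $\sigma\in\Sigma_B$ and $1/\pi$ otherwise. Multiplying the two lines, we obtain the asserted formula with $\prod_\sigma C_\sigma$ in place of $C(k,m)$, where
\[
C_\sigma=I_\sigma\quad(\sigma\in\Sigma_B),\qquad C_\sigma=\frac{\gamma_\sigma I_\sigma}{\pi(k_\sigma-1)}\quad(\sigma\notin\Sigma_B).
\]
For $\sigma\in\Sigma_B$, corollary \ref{toric} gives
\[
C_\sigma=\lambda_\sigma(-1)\prod_{\tau\mid\sigma}4(2\pi)^{-k_\tau}\,\Gamma(\tfrac{k_\tau}2+m_\tau)\Gamma(\tfrac{k_\tau}2-m_\tau),
\]
and $(-1)^{[m_\sigma]}=1$. For $\sigma\notin\Sigma_B$ the integrand of $I_\sigma$ is constant, so $I_\sigma=2/b_{m_\sigma}$. Lemma \ref{gamma} then gives
\[
C_\sigma=\frac{(-1)^{m_\sigma}}{\pi(2\pi)^{k_\sigma}}\,(n_\sigma+m_\sigma)!\,(n_\sigma-m_\sigma)! .
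\]
The product of these numbers is $C(k,m)$.
\end{proof}

\subsection{Cap products and global period integrals}

\begin{proposition}\label{capperiod}
For $\chi$ as in theorem \ref{main} and every $\Phi\in\pi^\infty$,
\[
\cP(\ES_\lambda\Phi,\chi)=h\cdot\ell(\Phi(e_m^\lambda),\chi).
\]
\end{proposition}

\begin{proof}
We map \eqref{resolution} to the de Rham complex of $\R^r$. Let $w_j\in M_j$ be the pure tensor whose factor at $\sigma$ is $e^\lambda_{m_\sigma}$, $s(\mu_{m_\sigma})$ or $\mu_{m_\sigma}$, according as the factor of $M_j$ is of type $\cD$, $\cB$ or $V$. Thus $w_{-1}=\mu_m$ and $w_r=e_m^\lambda$. Write $\delta_i$ for $\delta$ at $\sigma_i$. By \eqref{unitary} we have $\delta\mu_{m_\sigma}=0$ and $\iota e^\lambda_{m_\sigma}=\delta s(\mu_{m_\sigma})$ for $\sigma\in\Sigma_B$. Since also $\rho s=1$, we get
\begin{equation}\label{chain}
w_0\longmapsto w_{-1},\qquad w_{j+1}\longmapsto\delta_{j+1}w_j\quad(0\leq j<r),\qquad\delta_iw_j=0\quad(i>j+1).
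\end{equation}
For $\phi\in\cA(M_j)$ put
\[
f_\phi(x)=\int_\cK\chi(a(x)\kappa)\,\phi(w_j)(a(x)\kappa)\,d\kappa .
\]
The map $\phi\mapsto f_\phi$ is $\Delta$-equivariant, because $\chi$ is trivial on $\Delta$ and $\Delta$ preserves $\R^r\times\cK$. As $\chi(a(x))=1$, applying $\partial/\partial x_i$ to $f_\phi$ amounts to replacing $w_j$ by $\delta_iw_j$.

For $j=-1$ the function $f_\phi$ is the constant $\int_\cK\varphi_\chi(\phi)$, and we send $\phi$ to this constant. For $j\geq0$ we send $\phi$ to $f_\phi\,dx_j\wedge\dots\wedge dx_1\in\Omega^j$. In the exterior derivative of this form, the terms with $i\leq j$ vanish by antisymmetry, and those with $i>j+1$ by \eqref{chain}. Again by \eqref{chain}, the remaining term is the form attached to the image of $\phi$ in $\cA(M_{j+1})$. So we have a morphism of exact sequences of $\Delta$-modules. By \eqref{cap}, the naturality of $\partial$, \eqref{deRham} and \eqref{unfold},
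\[
\cP(\ES_\lambda\Phi,\chi)=\partial(f_\Phi\,dx_r\wedge\dots\wedge dx_1)\cap\xi=\int_{\R^r/\Delta}f_\Phi(x)\,dx=h\cdot\ell(\Phi(e_m^\lambda),\chi).\qedhere
\]
\end{proof}

\subsection{The Waldspurger formula in higher cohomology}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{capperiod}, $\cP(\ES_\lambda\Phi,\chi)$ is $h$ times a period. This period vanishes if $\chi_0\neq\lambda$, by proposition \ref{periods}, and if \eqref{root} fails, by the theorem of Tunnell and Saito. Otherwise, apply proposition \ref{capperiod} to $(\Phi_1,\chi)$ and to $(\Phi_2,\chi^{-1})$. It shows that $\cP(\phi_1,\chi)\cP(\phi_2,\chi^{-1})$ is $h^2$ times the expression in proposition \ref{periods}. The product over finite places in that expression differs from \eqref{finite} only by the ratios of the $\beta_v$ at $v\in\mathfrak S$. Substituting \eqref{finite} gives the formula.
\end{proof}

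\section{Local archimedean theory}\label{s:local}

We fix an archimedean place $\sigma$ and study the component $\Pi_\sigma$, dropping $\sigma$ from the notation where possible. Tuples are now indexed by $\tau\mid\sigma$, and $m$ is any tuple with $|m_\tau|\leq n_\tau$.

\subsection{The $(\fg,K)$-modules of even weight}\label{s:modules}
Let $K\subset\PGL_2(F_\sigma)$ be the image of $\mathrm O(2)$ or $\mathrm{SU}(2)$, and let $\fg=\mathfrak k\oplus\fp$ be the complexified Cartan decomposition, so that $\delta\in\fp$. Let $\cB$ be the space of $K$-finite functions on $\PGL_2(F_\sigma)$ satisfying $f\big(\big(\begin{smallmatrix}t&*\\0&1\end{smallmatrix}\big)g\big)=t^n|t|_\sigma f(g)$. By \cite[theorems 5.11 and 6.2]{JL}, each $K$-type occurs at most once in $\cB$, and there is a non-split exact sequence
\[
0\longrightarrow\cD\longrightarrow\cB\stackrel\rho\longrightarrow V\longrightarrow0
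\]
with $\cD$ irreducible. To say that $\Pi_\sigma$ has weight $k$ means that its module is $\cD$. In the real case, $\cD$ is the sum of the even $\mathrm{SO}(2)$-weights $j$ with $|j|\geq k$. In the complex case, it is the sum of the $\Sym^j(\C^2)$ with $j\geq2[n]+2$ even. The scaling of $\rho$ will play no role.

This sequence is \eqref{ext} for trivial $\lambda$. For $F_\sigma=\R$ and $\lambda=\sgn$ one twists $\cB$ and $V$ by $\sgn\circ\det$, keeps $\rho$ and $s$, and lets $\iota$ act by $1$ on positive weights and by $-1$ on negative weights.

For $X\in\fg$ and $\mu\in V$ put
\[
\omega(X\otimes\mu)=Xs(\mu)-s(X\mu).
\]
This vector is killed by $\rho$, so it lies in $\cD$. Since $\delta\mu_m=-[m]\mu_m$, we have
\begin{equation}\label{em}
e_m=\omega(\delta\otimes\mu_m)=(\delta+[m])\,s(\mu_m).
\end{equation}

\begin{lemma}\label{minimal}
The vectors $e_m$ lie in the minimal $K$-type of $\cD$, and $e_0$ spans the new line. If $F_\sigma=\C$ and $m=(m_1,m_2)$, the minimal type can be identified with $\Sym^{2p}(\C^2)$, where $p=[n]+1$, in such a way that
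\[
e_m=(-1)^{n_2+m_2}x^{p-q}y^{p+q},\qquad q=m_1-m_2 .
\]
\end{lemma}

\begin{proof}
The map $\omega$ is $K$-equivariant and vanishes on $\mathfrak k\otimes V$. It is non-zero on $\fp\otimes V$, since otherwise $s$ would split the sequence.

Suppose that $F_\sigma=\C$. As $K$-modules, $\fp\simeq\Sym^2$ with $\delta\mapsto xy$, and the conjugate factor of $V$ becomes $\Sym^{2n_2}$ after the substitution $(x,y)\mapsto(y,-x)$. The largest type in $\Sym^2\otimes\Sym^{2n_1}\otimes\Sym^{2n_2}$ is $\Sym^{2p}$. It occurs once, and it is the smallest type in $\cD$. So $\omega$ can be identified with multiplication of polynomials, which gives the formula. In particular $e_0=\pm(xy)^p$ spans the new line.

Suppose that $F_\sigma=\R$. The weights of $\fp\otimes V$ lie in $[-k,k]$, and the weight spaces for $\pm k$ are two lines exchanged by $w=\diag(-1,1)$. So $\omega$ takes values in the minimal type and is non-zero on both lines. The vector $\delta\otimes\mu_0$ corresponds to $xy\otimes(xy)^n$. It has a non-zero component on each line, because $4ixy=(x+iy)^2-(x-iy)^2$. Hence $e_0\neq0$. Finally $we_m=(-1)^me_m$, so $w$ fixes $e_0$.
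\end{proof}

\subsection{Diagonal torus and zeta integrals}
Define $X_\tau\in\fg$ by $\big(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\big)=\sum_\tau\tau(b)X_\tau$ for $b\in F_\sigma$. Then $[\delta,X_\tau]=X_\tau$, and $X_\tau$ acts on $V$ as $x\,\partial/\partial y$ in the factor $V_\tau$. For $u\in\cD$, let $W_u(y)$ be the value of its Whittaker function at $\diag(y,1)$. By definition of the Whittaker model,
\[
W_{tu}(y)=W_u(yt),\qquad W_{X_\tau u}(y)=2\pi i\,\tau(y)W_u(y).
\]
We use the following standard facts \cite[\S\S5--6, in particular theorems 5.15 and 6.4]{JL}.
\begin{enumerate}
\item[(a)] The integral $\int W_u(y)y^m|y|_\sigma^z\,d^\times y$ converges for $\mathrm{Re}(z)$ large. It is an entire multiple of the local L-factor $\prod_\tau\Gamma_\C(z+\frac{k_\tau}2+m_\tau)$, and so it is regular at $z=0$. We call its value there $Z_m(u)$. Since $\Pi_\sigma$ is unitary, the integral converges absolutely at $z=0$ when $[m]=0$.
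\item[(b)] If $F_\sigma=\R$ and $u$ has positive (resp.\ negative) weight, then $W_u$ is supported on $y>0$ (resp.\ $y<0$). In weight $\pm k$ it is a multiple of $|y|^{k/2}e^{-2\pi|y|}$ on that half-line.
\end{enumerate}
Integration by parts for $\mathrm{Re}(z)$ large, followed by analytic continuation, shows that
\begin{equation}\label{kill}
Z_m\big((\delta+[m])u\big)=0,\qquad u\in\cD .
\end{equation}

By lemma \ref{minimal} we can scale the map $u\mapsto W_u$ so that $W_{e_0}=W^0_\sigma$. This is the normalization imposed by $\Psi(e_0)=\mathfrak f$, and by \eqref{new} it says that $Z_0(e_0)=\prod_\tau\Gamma_\C(k_\tau/2)$. The local factor of the Petersson pairing in \eqref{P} is the invariant non-degenerate pairing
\begin{equation}\label{pairD}
\langle u,u'\rangle=\int_{F_\sigma^\times}W_u(y)W_{u'}(-y)\,d^\times y .
\end{equation}

\begin{theorem}\label{recurrence}
For every $m$ with $|m_\tau|\leq n_\tau$,
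\[
Z_m(e_m)=i^{-[m]}\prod_{\tau\mid\sigma}\Gamma_\C\big(\tfrac{k_\tau}2+m_\tau\big).
\]
\end{theorem}

\begin{proof}
Suppose that $m_\tau>-n_\tau$, and obtain $m'$ from $m$ by lowering $m_\tau$ by one. Then
\[
X_\tau\mu_m=(n_\tau+m_\tau)\mu_{m'},\qquad(\delta+[m'])X_\tau=X_\tau(\delta+[m]).
\]
Together with \eqref{em}, these relations give
\[
(\delta+[m'])\,\omega(X_\tau\otimes\mu_m)=X_\tau e_m-(n_\tau+m_\tau)e_{m'} .
\]
Apply $Z_{m'}$. Since $\omega(X_\tau\otimes\mu_m)$ lies in $\cD$, the left side gives zero by \eqref{kill}. Since $X_\tau$ multiplies $W_u$ by $2\pi i\,\tau(y)$, we are left with
\[
2\pi i\,Z_m(e_m)=(n_\tau+m_\tau)\,Z_{m'}(e_{m'}).
\]
The claimed values satisfy the same recurrence, because $2\pi\Gamma_\C(z+1)=z\Gamma_\C(z)$. Its coefficients are non-zero, and the claim holds for $m=0$. Hence it holds for all $m$.
\end{proof}

\begin{corollary}\label{toric}
If $[m]=0$, then
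\[
\int_{F_\sigma^\times}\lambda(t)t^m\langle te^\lambda_m,e^\lambda_{-m}\rangle\,d^\times t=\lambda(-1)\prod_{\tau\mid\sigma}\Gamma_\C\big(\tfrac{k_\tau}2+m_\tau\big)\Gamma_\C\big(\tfrac{k_\tau}2-m_\tau\big).
\]
\end{corollary}

\begin{proof}
By (b) and the definition of $\iota$, we have $W_{e^\lambda_m}(y)=\lambda(y)W_{e_m}(y)$. So the integral is
\[
\lambda(-1)\iint t^m\,W_{e_m}(yt)\,W_{e_{-m}}(-y)\,d^\times y\,d^\times t .
\]
It converges absolutely by (a). In the variables $yt$ and $-y$ it becomes $\lambda(-1)(-1)^{[m]}Z_m(e_m)Z_{-m}(e_{-m})$, and theorem \ref{recurrence} applies.
\end{proof}

\subsection{Pairings of canonical vectors}

\begin{lemma}\label{gamma}
The number $\gamma=\sum_mb_m\langle e_m,e_{-m}\rangle$ is non-zero. If $F_\sigma=\R$, then $\gamma=\frac12(-1)^n(2\pi)^{-k}\Gamma(k)$.
\end{lemma}

\begin{proof}
Suppose that $F_\sigma=\C$. The minimal type is self-dual and occurs once in $\cD$, so \eqref{pairD} restricts to a non-zero invariant pairing on it. By lemma \ref{minimal}, and \eqref{pairV} applied to $\Sym^{2p}$, there is $a\neq0$ independent of $m$ such that $\langle e_m,e_{-m}\rangle=a(-1)^{p+q}\binom{2p}{p+q}^{-1}$. The sign of $b_m$ is $(-1)^{p+q-1}$. Thus every term of $\gamma$ is a negative multiple of $a$, and $\gamma\neq0$.

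Suppose that $F_\sigma=\R$. By lemma \ref{minimal}, fact (b) and the relation $we_m=(-1)^me_m$, we have
\[
W_{e_m}(y)=a_m\,\sgn(y)^m|y|^{k/2}e^{-2\pi|y|}
\]
for some $a_m$. Then $Z_m(e_m)=a_m\Gamma_\C(\frac k2+m)$, so $a_m=i^{-m}$ by theorem \ref{recurrence}. Hence $\langle e_m,e_{-m}\rangle=2(-1)^m(4\pi)^{-k}\Gamma(k)$. The result follows from $\sum_m(-1)^mb_m=(-1)^n2^{k-2}$.
\end{proof}

\begin{remark}\label{constants}
We explain the three factors in \eqref{discrepancy}. None of this is needed for the proof.

\emph{The factor $\lambda(-1)$.} For $\lambda=\sgn$, the map $\iota$ multiplies $W_u(y)$ by $\sgn(y)$, so $\langle\iota u,\iota u'\rangle=-\langle u,u'\rangle$. The pairings used for the two signs in \cite[\S4.1.3]{Mol} are therefore opposite, but they are treated as equal in \cite[\S3.2]{Mol}. As a check, take $F=\Q$, $G=\PGL_2$, $k=2$, and $\Phi$ a translate of $\Psi$. Then $\Phi(e_0)$ is real valued and $\Phi(e_0^{\sgn})$ is purely imaginary. So $\cP(\ES_{\sgn}\Phi,\chi)^2\leq0$ for quadratic $\chi$, whereas the central value is non-negative.

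\emph{The factor $(-1)^{n_\sigma}$ for $\sigma\notin\Sigma_B$.} At a real place, \cite[\S4.1.4]{Mol} finds $\gamma=2^{k-2}\langle e_0,e_0\rangle$. All terms of $\gamma$ have the same sign, and the middle one is $(-1)^n\binom{2n}n\langle e_0,e_0\rangle$, so a factor $(-1)^n$ is missing. It affects the theorem only at $\sigma\notin\Sigma_B$, because $\gamma_\sigma$ cancels at the other places.

\emph{The factor $2\pi$ at complex places.} This enters through the value of $\langle e_0,e_0\rangle$ quoted in \cite[\S3.2]{Mol}, which our proof does not need. For $k=(2,2)$ the function normalized by \eqref{new} is $W^0_\sigma(\varrho e^{i\theta})=4\varrho^2K_0(4\pi\varrho)$, with $K_0$ the Bessel function, and $d^\times y=\frac2\pi\varrho^{-1}d\varrho\,d\theta$. Hence
\[
\langle e_0,e_0\rangle=64\int_0^\infty\varrho^3K_0(4\pi\varrho)^2\,d\varrho=\tfrac43(2\pi)^{-4},
\]
whereas the quoted value is $\frac43(2\pi)^{-3}$.
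\end{remark}

\end{document}
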